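# A short proof that dense networks in the homogeneous Kuramoto model have no non-zero stable fixed point

Claude

*Autonomous unpublished manuscript*

**Abstract**

Taylor (2012) proved that the homogeneous Kuramoto model on an $n$-node network with node degrees at least $0.9395(n-1)$ has no stable fixed point other than the one with all phases equal. We give a short self-contained proof. Place the nodes on the unit circle, subtract their centroid, and then rotate each resulting vector through the phase of its own node. The rotation preserves the length of every vector, but at a stable fixed point it at least doubles the sum of squared differences across the links. A dense network leaves no room for this unless all the vectors vanish. The argument uses no division into cases and no location of the phases in arcs. It applies whenever the node degrees exceed $3n/4-1$, and so also gives the bound of Kassabov, Strogatz and Townsend (2021), which is best possible for linear stability.

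## 1 Introduction

The model of Kuramoto (1975) describes oscillators that adjust their phases towards those of their neighbours in a network. When the natural frequencies are equal, the state with all phases equal is stable. Some networks, such as long rings, have other stable states as well. Taylor (2012, Theorem 4.2) showed that these other states cannot occur if all node degrees are at least $0.9395(n-1)$. This paper is about the proof of that theorem.

*1.1 The model*

Consider an undirected network on $n$ nodes, without loops, and with adjacency matrix $A$. The *homogeneous* model is

$$\dot\theta_j=\omega+k\sum_{l=1}^n A_{jl}\sin(\theta_l-\theta_j),\qquad j=1,\dots,n, \tag{1.1}$$

where $k>0$ and the phases are taken modulo $2\pi$. By passing to a rotating frame we may assume that $\omega=0$.

*1.2 Fixed points and stability*

Write $\Delta_{lj}=\theta_l-\theta_j$. The phases form a *fixed point* if

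$$\sum_{l=1}^n A_{jl}\sin\Delta_{lj}=0,\qquad j=1,\dots,n. \tag{1.2}$$

The *zero fixed point* is the one in which all phases are equal, and any other is *non-zero*. The linearisation of (1.1) at a fixed point has matrix $kM$, where

$$M_{jl}=A_{jl}\cos\Delta_{lj}-\delta_{jl}\sum_{s=1}^n A_{js}\cos\Delta_{sj}.$$

As in Taylor (2012), a fixed point is called *stable* if the symmetric matrix $M$ is negative semi-definite. Every Lyapunov stable fixed point has this property, and so does every local minimum of the energy $\sum_{j<l}A_{jl}(1-\cos\Delta_{lj})$. Our result therefore covers those notions too.

*1.3 Earlier proofs*

Taylor's constant was lowered to $0.7929$ by Ling, Xu and Bandeira (2019), to $0.7889$ by Lu and Steinerberger (2020), and to $3/4$ by Kassabov, Strogatz and Townsend (2021). Recent work passes below $3/4$ for local minima of the energy, by much longer arguments (Lepsveridze and Zhang (2026), O'Keeffe (2026)). Huang (2026) gives the threshold for local minima as $0.6929\ldots$, and reports that O'Keeffe obtained it independently. We do not reprove these results.

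The short proofs of Taylor's theorem known to us are of two kinds.

Those of the first kind, like Taylor's own, divide according to the size of the centroid of the phases. The most economical version can be assembled from Section 2 of Lepsveridze and Zhang (2026). A small centroid is excluded by a stability inequality of Ling, Xu and Bandeira, together with an identity for the second moment of the phases. For a large centroid, a further stability test at each node confines the phases to an open half circle. A maximum principle and the connectedness of the network then make them equal (the half-circle lemma of Abdalla *et al* (2022)). To reach $3/4$ in this way requires additional estimates relating the first two moments.

Those of the second kind are spectral, and are the closest to ours. Building on Ling (2023), Rakoto Endor and Waldspurger (2024) proved a theorem about oscillators on spheres of any dimension. For the circle it excludes non-zero stable fixed points whenever the Laplacian eigenvalues satisfy $\lambda_n<2\lambda_2$. Their proof constructs matrices that form a dual certificate for a convex programme. McRae (2025) shortened and extended that proof, and deduced the $3/4$ bound from it.

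We borrow from both sources. Inequality (2.2) below is that of Ling, Xu and Bandeira. The plan of comparing an upper and a lower bound for the Laplacian form comes from the spectral proofs. Their use of a Gram matrix and its entrywise square amounts, on the circle, to comparing $z_j=e^{\mathrm i\theta_j}$ with $z_j^2$.

The step we have not found in earlier work is to compare $z_j-\rho$ with $z_j(z_j-\rho)$, where $\rho$ is the centroid. These two numbers have exactly the same modulus, so no estimate is needed to relate the sizes of the two vectors. The matrix certificate is replaced by the factorisation of a quadratic. Of the ingredients of the first kind of proof, only (2.2) remains.

*1.4 Roadmap*

Section 2 proves a necessary condition for stability on an arbitrary network. Section 3.1 deduces the theorem. These two parts contain the whole proof and rely on no outside result. Section 3.2 records the usual consequence for the basin of attraction, and Section 3.3 shows that the degree bound is sharp. Section 4 concludes.

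## 2 Stability

We write $\sum_{j\sim l}$ for a sum over the links, each counted once. For $x\in\mathbb C^n$ let

$$E(x)=\sum_{j\sim l}|x_j-x_l|^2 .$$

For real $x$, the definition of $M$ gives

$$-x^TMx=\sum_{j\sim l}(x_j-x_l)^2\cos\Delta_{lj}. \tag{2.1}$$

Put $z_j=e^{\mathrm i\theta_j}$. Applying (2.1) to the real and imaginary parts of $z$ and adding, we see that a stable fixed point satisfies

$$\sum_{j\sim l}|z_j-z_l|^2\cos\Delta_{lj}\ \ge\ 0. \tag{2.2}$$

**Lemma 2.1** Let $\theta$ be a stable fixed point on any network, and let $\rho$ be any complex number. Put $w_j=z_j-\rho$ and $v_j=z_jw_j$. Then

$$E(v)\ \ge\ 2E(w). \tag{2.3}$$

*Remark.* For $\rho=0$ this is a restatement of (2.2). The point of the lemma is that the fixed point equations allow any other $\rho$ at no cost.

**Proof.** We have $w_j-w_l=z_j-z_l$ and $v_j-v_l=(z_j-z_l)(z_j+z_l-\rho)$. Also

$$|z_j+z_l-\rho|^2=2+|\rho|^2+2\cos\Delta_{lj}-2\,\mathrm{Re}\,[\bar\rho\,(z_j+z_l)].$$

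Multiplying by $|z_j-z_l|^2$ and summing over the links gives

$$E(v)=(2+|\rho|^2)E(w)+2\sum_{j\sim l}|z_j-z_l|^2\cos\Delta_{lj}-2\,\mathrm{Re}\Big[\bar\rho\sum_{j\sim l}|z_j-z_l|^2(z_j+z_l)\Big].$$

The first sum is non-negative by (2.2). The second is zero. Indeed $(\bar z_j-\bar z_l)(z_j+z_l)=2\mathrm i\sin\Delta_{lj}$, so that by (1.2)

$$\sum_{j\sim l}|z_j-z_l|^2(z_j+z_l)=2\mathrm i\sum_{j\sim l}(z_j-z_l)\sin\Delta_{lj}=2\mathrm i\sum_{j=1}^n z_j\sum_{l=1}^nA_{jl}\sin\Delta_{lj}=0 .$$

Inequality (2.3) follows. □

## 3 Stability results

*3.1 Dense networks*

**Theorem 3.1** If every node of an $n$-node network has degree greater than $3n/4-1$, then the homogeneous Kuramoto model has no non-zero stable fixed point. In particular this holds if all node degrees are at least $0.9395(n-1)$.

**Proof.** Let $m$ be the largest number of other nodes to which any one node is not linked. The hypothesis says that $m<n/4$. Given a stable fixed point, take $\rho=\frac1n\sum_j z_j$ in Lemma 2.1. Then $\sum_j w_j=0$, and since $|z_j|=1$ we may put

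$$W=\sum_j|w_j|^2=\sum_j|v_j|^2 .$$

We use the identity

$$\sum_{j<l}|x_j-x_l|^2=n\sum_j|x_j|^2-\Big|\sum_jx_j\Big|^2 .$$

For $x=v$ it gives $E(v)\le nW$. For $x=w$ it shows that the sum over all pairs equals $nW$. An unlinked pair contributes at most $2|w_j|^2+2|w_l|^2$ to that sum, and each node lies in at most $m$ unlinked pairs. Hence $E(w)\ge (n-2m)W$. By Lemma 2.1,

$$nW\ \ge\ E(v)\ \ge\ 2E(w)\ \ge\ (2n-4m)W. \tag{3.1}$$

Since $4m<n$, this forces $W=0$. Thus every $z_j$ equals $\rho$, and we have the zero fixed point.

The last statement follows because $0.9395(n-1)\ge\frac34(n-1)>\frac34n-1$. □

*Remark.* Let $\lambda_2$ and $\lambda_n$ be the second smallest and the largest eigenvalues of the Laplacian of the network. Then $E(v)\le\lambda_nW$ and $E(w)\ge\lambda_2W$. With these bounds (3.1) becomes $\lambda_nW\ge2\lambda_2W$. So Lemma 2.1 also proves the criterion $\lambda_n<2\lambda_2$ of Rakoto Endor and Waldspurger (2024) for the model (1.1).

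*3.2 The basin of attraction*

Taylor (2012, Corollaries 4.1 and 4.2) draws conclusions about the basin of the zero fixed point for complete networks and for certain dense regular networks. These follow from Theorem 3.1 by a standard argument (compare Lee *et al* (2019)), which uses two classical results.

(a) Every trajectory of the gradient flow of a real analytic function on the flat torus converges to a fixed point (Łojasiewicz (1984)).

(b) Let $q$ be a fixed point of a smooth diffeomorphism $\phi$ of an $n$-dimensional manifold, and suppose that $D\phi(q)$ has an eigenvalue of modulus greater than 1. Then there are an open neighbourhood $U_q$ of $q$ and an embedded $C^1$ disc $D_q$ of dimension less than $n$, such that every point whose forward orbit stays in $U_q$ lies in $D_q$ (Shub (1987), Theorem III.7).

**Corollary 3.1** Under the hypothesis of Theorem 3.1, all initial states outside a set of measure zero converge, in the rotating frame, to the zero fixed point.

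**Proof.** Equation (1.1) with $\omega=0$ is the gradient flow of $k\sum_{j\sim l}\cos\Delta_{lj}$, so every trajectory converges by (a). Let $\phi$ be the time-one map of the flow. At a non-zero fixed point $q$ the matrix $M$ has a positive eigenvalue by Theorem 3.1, so (b) applies, as $D\phi(q)=e^{kM}$.

Countably many of the sets $U_q$ cover the non-zero fixed points. A trajectory converging to a non-zero fixed point eventually stays in one of these sets. Its initial state therefore lies in $\phi^{-t}(D_q)$ for one of the chosen $q$ and some integer $t\ge0$. There are countably many such sets, and each has measure zero. □

*3.3 Sharpness of the degree bound*

The following example is known (see Townsend, Stillman and Strogatz (2020), and Kassabov, Strogatz and Townsend (2021)). Let $n=4m$, and place $m$ nodes at each of the phases $0,\ \pi/2,\ \pi,\ 3\pi/2$. Link every pair of nodes whose phases are not opposite. Then every node has degree exactly $3n/4-1$.

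At each node the contributions of the two adjacent groups to (1.2) cancel, so this is a non-zero fixed point. The cosine across every link is 0 or 1, so by (2.1) it is stable in the sense of Section 1.2. Thus "greater than" cannot be replaced by "at least" in Theorem 3.1. This fixed point is not a local minimum of the energy (Lepsveridze and Zhang (2026)), and so it does not conflict with the results below $3/4$ mentioned in Section 1.3.

## 4 Conclusion

Taylor's theorem, and its sharp form for linear stability, follow from the single chain of inequalities (3.1). The fixed point equations are used once, to cancel a cross term. Stability is used once, through (2.2). The degree hypothesis enters only in bounding the contribution of the missing links.

The example of Section 3.3 shows that any argument below $3/4$ must use more than the semi-definiteness of $M$. It would be interesting to know whether a comparison like Lemma 2.1, combined with a third order condition, can shorten the proofs in that range.
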